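# Rigidity of inversive distance circle packings beyond the structure condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Luo proved that a Euclidean or hyperbolic circle packing with inversive distances $I\ge0$ is determined by its curvature, and suggested that this holds for all $I\ge-1$. Zhou and Xu extended the theorem to inversive distances $I>-1$ that satisfy a structure condition on every face. We extend it to packings that violate this condition but are weighted Delaunay where they do so. We also show that every triple of inversive distances violating the condition gives a non-rigid packing on every closed surface. Thus Luo's suggestion is false, and some hypothesis such as ours is necessary. Finally, we answer negatively, for every $h$, Luo's two remaining questions on the edge curvatures $\phi_h$ and $\psi_h$.

## 1. Introduction

Let $T$ be a simplicial triangulation of a closed connected surface, with vertex set $V$ and edge set $E$. Fix $I\in(-1,\infty)^E$. Radii $r\in(0,\infty)^V$ define Euclidean or hyperbolic edge lengths by
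$$l_{ij}^2=r_i^2+r_j^2+2I_{ij}r_ir_j,\qquad\text{or}\qquad \cosh l_{ij}=\cosh r_i\cosh r_j+I_{ij}\sinh r_i\sinh r_j .$$
We call $r$ a *packing* if the strict triangle inequalities hold on all faces. Its *curvature* $K_i$ is $2\pi$ minus the angle sum at $i$. Put $u_i=\log r_i$ in the Euclidean case and $u_i=\log\tanh(r_i/2)$ in the hyperbolic case.

### Known results

Bowers and Stephenson [BS] conjectured that $K$ determines the packing, up to scale in the Euclidean case. For $I\ge0$, Guo [Gu] proved this locally and Luo [L3, Theorem 1.4] proved it globally. Luo added that the result may hold for all $I\in[-1,\infty)^E$. The spherical version is false [MS].

The best general extension is due to Xu [X1, X2], building on Zhou [Z]. It gives rigidity when every face $ijk$ satisfies the *structure condition*
$$I_{ij}+I_{ik}I_{jk}\ge0,\qquad I_{ik}+I_{ij}I_{jk}\ge0,\qquad I_{jk}+I_{ij}I_{ik}\ge0.\tag{S}$$
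This allows at most one negative inversive distance per face.

Call a face *exceptional* if its inversive distances are $\cos\Theta_1,\cos\Theta_2,\cos\Theta_3$, with $\Theta_a\in[0,\pi)$, and in some order
$$\Theta_1+\Theta_2+\Theta_3>\pi,\qquad \Theta_1+\Theta_2\ge\pi+\Theta_3 .$$
A face with some $I_{ij}>1$ is never exceptional. For $I\le1$, the absence of exceptional faces is condition (C1) of Zhou's existence theorem. Zhou asked what can be said about rigidity when (S) fails. For smooth hyperbolic surfaces, under the hypotheses of his existence theorem, he proved finiteness for almost every $\Theta$ [Z, Theorem 1.8].

Other rigidity theorems assume convexity and treat one kind of face at a time:

- circles through a common point [BSp];
- finite vertices of convex hyperbolic cusps [FI];
- disjoint circles [BL];
- proper circle polyhedra on the round sphere in which every face has an orthogonal circle [BBL].

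### New results

The three radical axes of the circles of a face meet in its *radical centre*. Lay out two adjacent faces with their common edge horizontal. The edge is *Delaunay* if the radical centre of the upper face is not below that of the lower face.

Let $B$ be a set of faces. A packing is *$B$-Delaunay* if:

- every edge lying in two faces of $B$ is Delaunay;
- no edge lying in exactly one face of $B$ has the radical centre of that face strictly on its outer side.

It is *strictly* $B$-Delaunay if all these inequalities are strict. Formula (7) below expresses the condition algebraically. When $B$ consists of all faces, this is the usual weighted Delaunay condition.

**Theorem A.** *In Euclidean or hyperbolic geometry, let $I\in(-1,\infty)^E$, and let $B$ be any set of faces containing all those where* (S) *fails.*

*(a) If $B$ contains no exceptional face, then any two $B$-Delaunay packings $r,r'$ satisfy*
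$$\sum_{i\in V}(u_i'-u_i)(K_i'-K_i)\ge0,$$
*with equality only if $r=r'$. In particular, a $B$-Delaunay packing is determined by its curvature.*

*(b) If $B$ contains $N$ exceptional faces, then at most $2^N$ strictly $B$-Delaunay packings have any given curvature.*

*In the Euclidean case, proportional packings are identified.*

The case $B=\emptyset$ is the theorem of Luo and Xu. Taking $B$ to be all faces gives global rigidity of weighted Delaunay packings without (S), for arbitrary cone angles and any mixture of non-exceptional faces. In particular, it answers Zhou's question in the Delaunay class for every $\Theta$. All inversive distances may be negative, as happens for a Euclidean Delaunay triangulation with large equal radii.

The next theorem shows that hypotheses of this kind are needed.

**Theorem B.** *The following hold in both geometries.*

*(a) Let a triple in $(-1,\infty)^3$ violate* (S). *Every closed surface has a triangulation, with this triple on every face, that carries two packings with equal curvature and non-proportional edge lengths.*

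*(b) For suitable $(T,I)$ there is a one-parameter family of weighted Delaunay packings with $K\equiv0$ and pairwise non-proportional edge lengths.*

By (a), condition (S) is exactly the weakest condition on single faces that guarantees rigidity among all packings. Luo's suggested extension already fails for $I\equiv-\delta$, for every $\delta\in(0,1)$. By (b), exceptional faces cannot be allowed in Theorem A(a), and strictness cannot be dropped from Theorem A(b).

The other main theorem of [L3] concerns the edge curvatures
$$\phi_h(e)=\sum\int_{\pi/2}^{\theta_1}\sin^h t\,dt,\qquad \psi_h(e)=\sum\int_0^{(\theta_2+\theta_3-\theta_1)/2}\cos^h t\,dt .$$
The sums run over the two faces at $e$, and $\theta_1$ is the angle opposite $e$. Luo proved that $\phi_h$ determines spherical polyhedral metrics, and Euclidean ones up to scale, and that $\psi_h$ determines hyperbolic ones. He asked about the two remaining cases and expected positive answers.

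**Theorem C.** *Let $h\in\mathbb R$. On every triangulation there is a non-equilateral spherical polyhedral metric with the same $\psi_h$ as an equilateral one. On every triangulation with at least $14$ faces there is a non-equilateral hyperbolic polyhedral metric with the same $\phi_h$ as an equilateral one.*

For $\psi_0$ on the round sphere, non-rigidity is classical and comes from Möbius transformations.

**Method.** Without (S), the functional of Guo, Luo and Xu is not concave. We use it only on the faces outside $B$. On $B$ we show that the Delaunay condition is convex in the geodesic curvatures of the circles, and we compare two packings one level set of $u'-u$ at a time. For disjoint circles, the polyhedral structure of the Delaunay region appears in [BL]. The link between derivatives of angles and radical centres is from [Gl].

## 2. Formulas for one face

Put $\varepsilon=0$ and $\kappa_i=1/r_i=e^{-u_i}$ in the Euclidean case. Put $\varepsilon=1$ and $\kappa_i=\coth r_i=\cosh u_i$ in the hyperbolic case. In both cases let $s_i=\sqrt{\kappa_i^2-\varepsilon}$.

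For a face $F=ijk$, let $G$ be the symmetric $3\times3$ matrix with diagonal entries $1$ and $G_{ij}=-I_{ij}$. Let $D=\det G$, and let $Q$ be the adjugate of $G$. Then
$$Q_{kk}=c_{ij}:=1-I_{ij}^2,\qquad Q_{ij}=\gamma_{ij}:=I_{ij}+I_{ik}I_{jk},\qquad D=c_{ij}c_{ik}-\gamma_{jk}^2 .$$
We regard $G$ and $Q$ as bilinear forms on $\mathbb R^3$, with basis $e_i,e_j,e_k$, and write $Q(x)=Q(x,x)$. Since $\operatorname{tr}G=3$, if $D<0$ then $G$ has signature $(+,+,-)$ and $Q=DG^{-1}$ has signature $(+,-,-)$.

Define
$$n_{ij}=\kappa_j+I_{ij}\kappa_i,\qquad \Delta=Q(\kappa)-\varepsilon D,\qquad H_{ij}=Q(e_k,\kappa),$$
$$L_{ij}^2=\kappa_i^2+\kappa_j^2+2I_{ij}\kappa_i\kappa_j-\varepsilon c_{ij}=n_{ij}^2+c_{ij}s_i^2 .$$
On $F$ we have $\kappa=\kappa_iGe_i+n_{ij}e_j+n_{ik}e_k$. Since $QG=D\cdot\mathrm{Id}$, it follows that
$$H_{ij}=c_{ij}n_{ik}+\gamma_{jk}n_{ij},\qquad \Delta=c_{ik}n_{ij}^2+2\gamma_{jk}n_{ij}n_{ik}+c_{ij}n_{ik}^2+Ds_i^2.\tag{1}$$

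The quantity $L_{ij}/(s_is_j)$ equals $l_{ij}$ in the Euclidean case and $\sinh l_{ij}$ in the hyperbolic case. In both geometries, the cosine law and (1) give
$$\cos\theta_i=\frac{n_{ij}n_{ik}-\gamma_{jk}s_i^2}{L_{ij}L_{ik}},\qquad 1-\cos^2\theta_i=\frac{s_i^2\Delta}{L_{ij}^2L_{ik}^2}.\tag{2}$$
Thus the triangle inequalities are equivalent to $\Delta>0$. In that case put $t_{ij}=H_{ij}/\sqrt\Delta$. By (1),
$$H_{ij}^2-c_{ij}\Delta=-DL_{ij}^2,\qquad\text{that is,}\qquad t_{ij}^2=c_{ij}-\frac{D}{\Delta}L_{ij}^2.\tag{3}$$
So, on a face of a packing, $c_{ij}<0$ forces $D<0$. Also $D>0$ forces all $c_{ij}>0$, and then $G$ and $Q$ are positive definite.

Fix $i$ and put $\eta_j=n_{ij}/s_i$. Then
$$\cos\theta_i=\frac{\eta_j\eta_k-\gamma_{jk}}{\sqrt{(\eta_j^2+c_{ij})(\eta_k^2+c_{ik})}},\qquad \frac{\partial\cos\theta_i}{\partial\eta_j}=\frac{c_{ij}\eta_k+\gamma_{jk}\eta_j}{(\eta_j^2+c_{ij})^{3/2}(\eta_k^2+c_{ik})^{1/2}} .\tag{4}$$
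Hence $\partial\theta_i/\partial\eta_j=-t_{ij}s_i^2/L_{ij}^2$. Along a path $\kappa(\tau)$ we have $\dot\eta_j=W_{ij}/s_i^3$, where
$$W_{ij}=s_i^2\dot\kappa_j-(\kappa_i\kappa_j+\varepsilon I_{ij})\dot\kappa_i=\kappa_i(\kappa_i\dot\kappa_j-\kappa_j\dot\kappa_i)-\varepsilon(\dot\kappa_j+I_{ij}\dot\kappa_i).$$
Therefore
$$\dot\theta_i=-\frac{t_{ij}W_{ij}}{s_iL_{ij}^2}-\frac{t_{ik}W_{ik}}{s_iL_{ik}^2}.\tag{5}$$
Formula (2) defines $\theta_i\in(0,\pi)$, and (3)–(5) hold, whenever $s_i^2,L_{ij}^2,L_{ik}^2,\Delta$ are positive. We will use this in the hyperbolic case even when $\kappa_j\le1$.

Place $i$ at the origin of the Euclidean plane or of the Klein model, with $j$ on the positive horizontal axis and $F$ above that axis. The radical axis of the circles $i,j$ is the vertical line with abscissa $x_j=n_{ij}/(\kappa_iL_{ij})$. So the radical centre has height
$$y_j=\frac{x_k-x_j\cos\theta_i}{\sin\theta_i}=\frac{s_i\,t_{ij}}{\kappa_iL_{ij}}.\tag{6}$$
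By an *edge of $B$* or a *vertex of $B$* we mean one belonging to a face of $B$. By (6), a packing is $B$-Delaunay exactly when
$$w_e:=\sum_{F\in B,\ F\supset e}t_e^F\ \ge\ 0\qquad\text{for every edge $e$ of }B.\tag{7}$$

## 3. Convexity of the Delaunay condition

The first lemma has a known counterpart for disjoint circles [Zhu].

**Lemma 1.** *If $r$ is $B$-Delaunay, then $Q_F(\kappa)\ge0$ for all $F\in B$.*

*Proof.* In the Euclidean case $Q(\kappa)=\Delta>0$. In the hyperbolic case put $\rho_F=-D_F/\Delta_F$. Then $Q_F(\kappa)=\Delta_F(1-\rho_F)$ and $(t_e^F)^2=c_e+\rho_FL_e^2$.

Suppose that $\max_{F\in B}\rho_F>1$, and let $M\subset B$ be the set of faces attaining the maximum. If $F\in M$ and $t_e^F<0$, then by (7) the other face $F'$ at $e$ lies in $B$ and has $t_e^{F'}\ge|t_e^F|$. Thus $F'\in M$. It follows that $\sum_{F\in M,\,F\supset e}t_e^F\ge0$ for every edge $e$. On the other hand, each $F=ijk\in M$ satisfies
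$$\frac{t_{ij}}{\kappa_i\kappa_j}+\frac{t_{jk}}{\kappa_j\kappa_k}+\frac{t_{ik}}{\kappa_i\kappa_k}=\frac{Q(\kappa)}{\kappa_i\kappa_j\kappa_k\sqrt\Delta}<0 .$$
Summing over $M$ gives a contradiction. ∎

**Lemma 2.** *Let $F$ be a non-exceptional face of a packing, with $D\le0$. If $x,y\in[0,\infty)^3$ and $Q(x),Q(y)\ge0$, then $Q(x,y)\ge0$.*

*Proof.* Suppose first that some $I_{ij}>1$. Then $D<0$, so $Q$ has signature $(+,-,-)$. The vector $z=G(e_i+e_j)/D$ satisfies
$$Q(z)=(2-2I_{ij})/D>0,\qquad Q(z,x)=x_i+x_j\ge0,\qquad Q(z,y)=y_i+y_j\ge0 .$$
So $x$ and $y$ lie in the same half of the cone $\{Q\ge0\}$, and $Q(x,y)\ge0$.

Otherwise the inversive distances are $\cos\Theta_1,\cos\Theta_2,\cos\Theta_3$. We show that all entries of $Q$ are nonnegative. This is clear on the diagonal. Suppose that $\gamma=\cos\Theta_1+\cos\Theta_2\cos\Theta_3<0$, with $\Theta_2\ge\Theta_3$. From $D=\sin^2\Theta_2\sin^2\Theta_3-\gamma^2\le0$ we get $\cos\Theta_1\le-\cos(\Theta_2-\Theta_3)$. Hence $\Theta_1+\Theta_2\ge\pi+\Theta_3$. As $F$ is not exceptional, $\Theta_3=0$ and $\Theta_1+\Theta_2=\pi$. But then $\gamma=0$, a contradiction. ∎

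Call two $B$-Delaunay packings $r,r'$ *compatible* if $Q_F(\kappa,\kappa')\ge0$ for every $F\in B$ with $D_F\le0$. By Lemmas 1 and 2, this condition holds automatically on non-exceptional faces.

**Lemma 3.** *Let $r,r'$ be compatible $B$-Delaunay packings. Let $\kappa(\tau)=a(\tau)\kappa+b(\tau)\kappa'$ be a path from $\kappa$ to $\kappa'$, with $a,b\ge0$ continuous and $a+b>0$. Let $i$ be a vertex with $\kappa_i(\tau)>\varepsilon$ for all $\tau$. Then along the path, $\Delta_F>0$ for all $F\in B$ containing $i$, and $L_e^2>0$ and $w_e\ge0$ for all edges $e=ij$ of $B$.*

*Proof.* Write $c=c_e$ and $L=L_e$. If $c>0$, then $L^2=n_{ij}^2+cs_i^2>0$. If $c\le0$, then $I_{ij}\ge1$, and $L^2>0$ by its definition.

If $D>0$, then $\Delta\ge Ds_i^2>0$ by (1). If $D\le0$, compatibility and Lemma 1 give
$$\Delta\ge a^2Q(\kappa)+b^2Q(\kappa')-\varepsilon D,$$
with all three terms nonnegative. Either $\varepsilon D<0$, or $\varepsilon D=0$ and both $Q(\kappa)$ and $Q(\kappa')$ are positive. So $\Delta>0$.

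Since $w_e\ge0$ at both ends, it remains to prove the following claim: *along the path, the sign of $w_e$ is either constant or equal to the sign of a fixed linear form in $\kappa(\tau)$.* Signs take values in $\{-,0,+\}$.

If $e$ lies in only one face of $B$, the linear form is $H_e$. Otherwise label the two faces $\pm$, so that $w_e=t^++t^-$. If $c\ge0$ and $D^\pm\le0$, then by (3) the function $t^\pm$ vanishes identically or nowhere, so its sign is constant.

*Case 1: $D^+$ and $D^-$ have different signs, or both vanish.* Then $c\ge0$. If both vanish, $t^+$ and $t^-$ are constant by (3). Otherwise we may assume $\operatorname{sign}D^+<\operatorname{sign}D^-$. Then $D^+\le0$, and $|t^+|>|t^-|$ by (3). So $w_e$ has the constant sign of $t^+$.

*Case 2: $D^+$, $D^-$ and $c$ have the same nonzero sign $\sigma=\pm1$.* Put $y^\pm=H^\pm/(\sqrt{|D^\pm|}\,L)$. By (3),
$$t^\pm=\frac{\sqrt{|c|}\;y^\pm}{\sqrt{1+\sigma (y^\pm)^2}} .$$
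This is the same odd, strictly increasing function of $y^\pm$ for both faces. So $w_e$ has the sign of the linear form
$$\Lambda_e=\sum_{F\in B,\ F\supset e}\frac{H_e^F}{\sqrt{|D_F|}}.\tag{8}$$

*Case 3: $D^+,D^-<0$ and $c\ge0$.* Both $t^\pm$ have constant nonzero sign. If these signs agree we are done, so assume $t^+>0>t^-$. Then $w_e$ has the sign of $(t^+)^2-(t^-)^2$. By (3), this is the sign of the quadratic form
$$R=D^-\Delta^+-D^+\Delta^-=D^-Q^+(\kappa)-D^+Q^-(\kappa).$$
If $c>0$, then $cR=|D^+|(H^-)^2-|D^-|(H^+)^2$, which has the sign of $-\Lambda_e$. If $c=0$, then (1) shows that $R$ is divisible by $n_{ij}=\kappa_i+\kappa_j>0$, and the quotient is a linear form.

These cases are exhaustive, because $D>0$ forces $c>0$. ∎

## 4. A comparison inequality

In this section $r,r'$ are compatible $B$-Delaunay packings and $f=u'-u$. Let $\alpha_i$ and $\alpha_i'$ be the sums of the angles at $i$ over the faces of $B$, for $r$ and $r'$ respectively. Call an edge of $B$ *flat* if $w_e=0$ for both packings.

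**Proposition 4.** *Let $m\in\mathbb R$, with $m>0$ in the hyperbolic case, and let $A=\{i:f_i>m\}$. Then*
$$\sum_{i\in A}(\alpha_i-\alpha_i')\ge0 .$$
*If equality holds, every edge of $B$ with exactly one endpoint in $A$ is flat. In the hyperbolic case, so is every edge of $B$ with both endpoints in $A$.*

*Proof.* We choose a path to which Lemma 3 applies at every $i\in A$. By (5),
$$\sum_{i\in A}(\alpha_i-\alpha_i')=\int\sum_{i\in A}\ \sum_{j:\ ij\text{ edge of }B}\frac{w_{ij}}{L_{ij}^2}\,\frac{W_{ij}}{s_i}\,d\tau,\tag{9}$$
and $w_{ij}\ge0$ along the path.

*Euclidean case.* Take $\kappa(\tau)=(1-\tau)\kappa+\tau\kappa'$. Then $W_{ij}/s_i$ is the constant
$$\kappa_i\kappa_j'-\kappa_j\kappa_i'=\kappa_i\kappa_j(e^{-f_j}-e^{-f_i}).$$
The two terms of (9) coming from an edge inside $A$ cancel. For $i\in A$ and $j\notin A$ the constant is positive. Both assertions follow.

*Hyperbolic case.* Here the path depends on $m$:
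$$\kappa(\tau)=\frac{\sinh(m-\tau)}{\sinh m}\,\kappa+\frac{\sinh\tau}{\sinh m}\,\kappa',\qquad0\le\tau\le m .$$
It satisfies $\ddot\kappa(\tau)=\kappa(\tau)$, and
$$-\dot\kappa(0)=\frac{\kappa\cosh m-\kappa'}{\sinh m},\qquad-\dot\kappa(m)=\frac{\kappa-\kappa'\cosh m}{\sinh m}.$$
Write $v=-u>0$ and $v'=-u'>0$. Then $\kappa=\cosh v$, $s=\sinh v$ and $f=v-v'$.

**(i)** *If $f_i\ge m$, then $\dot\kappa_i<0$ and $\kappa_i>1$ along the path, and $-\dot\kappa_i\ge s_i$ at both endpoints.*

The endpoint inequalities follow from $\kappa_i'\le\cosh(v_i-m)$ and $\kappa_i\ge\cosh(v_i'+m)$. Since $\dot\kappa_i$ is increasing, it is negative throughout. Hence $\kappa_i(\tau)\ge\kappa_i'>1$.

**(ii)** *If $f_i\ge m\ge f_j$, then $W_{ij}>0$ along the path.*

The Wronskian $\kappa_i\dot\kappa_j-\kappa_j\dot\kappa_i$ is constant. So the second formula for $W_{ij}$ gives $\ddot W_{ij}=W_{ij}$, and it suffices to prove positivity at the two endpoints. There, (i) and $I_{ij}>-1$ give
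$$\frac{W_{ij}}{s_i^2}>\dot\kappa_j+\frac{\kappa_i\kappa_j-1}{s_i}\ge\dot\kappa_j+s_j.\tag{10}$$
At $\tau=m$ we have $-\dot\kappa_j\le s_j'$, because $\kappa_j\le\cosh(v_j'+m)$. At $\tau=0$, if $v_j\ge m$, we have $-\dot\kappa_j\le s_j$, because $\kappa_j'\ge\cosh(v_j-m)$. In both situations (10) gives $W_{ij}>0$.

It remains to treat $\tau=0$ when $v_j<m$. The function $p(y)=(\kappa_j\cosh y-1)/\sinh y$ has derivative $(\cosh y-\kappa_j)/\sinh^2y$, so it increases for $y\ge v_j$. Since $\kappa_j'>1$ and $v_j<m<v_i$, we get $-\dot\kappa_j(0)<p(m)<p(v_i)$. The first inequality in (10) now gives $W_{ij}>0$.

**(iii)** *If $i,j\in A$, then along the path*
$$\frac{W_{ij}}{s_i}+\frac{W_{ji}}{s_j}=-(\kappa_i\kappa_j-s_is_j+I_{ij})\Big(\frac{\dot\kappa_i}{s_i}+\frac{\dot\kappa_j}{s_j}\Big)>0 .$$
This follows from (i) and $\kappa_i\kappa_j-s_is_j\ge1>-I_{ij}$.

By (i), Lemma 3 applies at every $i\in A$. By (ii) and (iii), every edge of $B$ that meets $A$ enters (9) as $w_e$ times a positive continuous function. Both assertions follow. ∎

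Put $\mathcal E_B=\sum_if_i(\alpha_i-\alpha_i')$. In the Euclidean case $\sum_i(\alpha_i-\alpha_i')=0$, so
$$\mathcal E_B=\int_{-\infty}^\infty\sum_{f_i>m}(\alpha_i-\alpha_i')\,dm .$$
In the hyperbolic case,
$$\mathcal E_B=\int_0^\infty\Big(\sum_{f_i>m}(\alpha_i-\alpha_i')+\sum_{-f_i>m}(\alpha_i'-\alpha_i)\Big)dm .$$
Call an edge $ij$ *active* if $f_i\ne f_j$ in the Euclidean case, or if $(f_i,f_j)\ne(0,0)$ in the hyperbolic case. Applying Proposition 4 to $(r,r')$ and to $(r',r)$ gives:

**Corollary 5.** *We have $\mathcal E_B\ge0$. If $\mathcal E_B=0$, every active edge of $B$ is flat.*

## 5. Proof of Theorem A

The next lemma handles packings that are Delaunay but not strictly so. We keep the notation of Section 4.

**Lemma 6.** *Suppose that $B$ contains no exceptional face and that every active edge of $B$ is flat. Then $B$ has no active edge.*

*Proof.* We first show that $\operatorname{sign}D_F=\operatorname{sign}c_e$ whenever $e$ is a flat edge of $F\in B$. This is clear from (3) if $c_e<0$ or $D_F>0$. So suppose $c_e\ge0$ and $D_F\le0$. Lemma 2, applied to $\kappa$ and the basis vector opposite $e$, gives $t_e^F\ge0$. If the other face $F'$ at $e$ is in $B$, then $|t_e^{F'}|=|t_e^F|$. So $D_{F'}\le0$ by (3), and likewise $t_e^{F'}\ge0$. In either case flatness gives $t_e^F=0$, and then (3) gives $c_e=D_F=0$.

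If $c_{ij}=c_{ik}=0$, then $D=-(1+I_{jk})^2\ne0$. Therefore a face of $B$ with two flat edges has $D\ne0$. For each flat edge $e$ of such a face,
$$\Lambda_e(\kappa)=\Lambda_e(\kappa')=0.\tag{11}$$
This is immediate if $e$ lies in one face of $B$, and follows from Case 2 of Lemma 3 otherwise.

Now suppose that $B$ has an active edge.

*Hyperbolic case.* After exchanging $r$ and $r'$ if necessary, the maximum $m$ of $f$ over the vertices of $B$ is positive. Let it be attained at $i$. All edges $ij$ of $B$ at this vertex are flat and satisfy (11). By (ii) and $\dot\eta_j=W_{ij}/s_i^3$, the numbers $g_j=\eta_j'-\eta_j$ are positive. By (1) and (11),
$$\sum_{k:\ ijk\in B}\frac{c_{ij}g_k+\gamma_{jk}g_j}{\sqrt{|D_{ijk}|}}=0\qquad\text{for each such }j .$$
For those $j$ with $c_{ij}>0$, divide by $\sqrt{c_{ij}}$ and add the equations. The faces that occur are the faces of $B$ at $i$ with $D>0$. Each contributes
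$$\frac{\sqrt{c_{ij}c_{ik}}+\gamma_{jk}}{\sqrt D}\Big(\frac{g_j}{\sqrt{c_{ij}}}+\frac{g_k}{\sqrt{c_{ik}}}\Big)>0 .$$
So there are no such faces. Hence every edge $ij$ of $B$ at $i$ has $I_{ij}>1$, and so $n_{ij}>0$. By (6), each face of $B$ at $i$ then satisfies
$$y_j+y_k=(x_j+x_k)\tan(\theta_i/2)>0 .$$
Summing over these faces gives $\sum_jw_{ij}/L_{ij}>0$, which contradicts flatness.

*Euclidean case.* Choose $m$, not a value of $f$, between the values of $f$ at the ends of an active edge of $B$. Put $g=\kappa-e^m\kappa'$, so that $g_i$ has the sign of $f_i-m$. Call an edge of $B$ *cut* if $g$ has opposite signs at its ends. Cut edges are active, hence flat. A face of $B$ with a cut edge has exactly two. So (11) gives $\Lambda_e(\kappa)=\Lambda_e(g)=0$ for every cut edge $e$.

For a face $F\in B$ with cut edges $e,\tilde e$, consider the segment
$$\{x\in[0,\infty)^3:\ g\cdot x=0,\ \kappa\cdot x=1\}.$$
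Its endpoints $p_e,p_{\tilde e}$ are supported on the vertices of $e$ and $\tilde e$ respectively, and $p_e$ depends only on $e$.

The form $G$ is positive definite on the plane $\kappa\cdot x=0$. This is clear if $D>0$. If $D<0$, the plane is the $G$-orthogonal complement of the vector $Q\kappa$, and $G(Q\kappa,Q\kappa)=D\,Q(\kappa)<0$.

Let $\xi_e^F$ be the $G$-unit vector in the direction of $p_e-p_{\tilde e}$, and put $\Phi_e^F=G(p_e,\xi_e^F)$. Then
$$\Phi_e^F+\Phi_{\tilde e}^F=G(p_e-p_{\tilde e},\xi_e^F)>0.\tag{12}$$

We claim that $\sum_{F\in B,\,F\supset e}\Phi_e^F=0$ for every cut edge $e=ij$. For $F=ijk\in B$, consider the vector $\nu=Qe_k/\sqrt{|D|}$. It has the following properties:

- it is $G$-orthogonal to $e_i$ and $e_j$, and $G(\nu,\nu)=|c_e|$;
- its $k$-th coordinate has the sign of $c_e\ne0$;
- $\kappa\cdot\nu=H_e(\kappa)/\sqrt{|D|}$ and $g\cdot\nu=H_e(g)/\sqrt{|D|}$.

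Let $F^\pm$ be the faces of $B$ at $e$, with $F^-=F^+$ if there is only one. Consider the linear map that fixes $e_i,e_j$ and sends $\nu^+$ to $-\nu^-$. It is an isometry from $G^+$ to $G^-$. It preserves the functionals $\kappa$ and $g$, because $\Lambda_e(\kappa)=\Lambda_e(g)=0$. It reverses the sign of the coordinate opposite $e$. That coordinate is negative for both vectors $\xi_e^{F^\pm}$. So the map fixes $p_e$ and sends $\xi_e^{F^+}$ to $-\xi_e^{F^-}$. Hence $\Phi_e^{F^+}=-\Phi_e^{F^-}$, which proves the claim.

Summing (12) over all faces of $B$ with a cut edge now gives $0>0$, a contradiction. ∎

For the faces outside $B$ we use the following result of Xu [X1, §§2–3; X2]. For $I\ge0$ it is due to Guo and Luo.

> On a face satisfying (S), the angle vector $(\theta_i,\theta_j,\theta_k)$ is the gradient in $u$ of a $C^1$ concave function defined on all of $\mathbb R^3$ (Euclidean case) or $(-\infty,0)^3$ (hyperbolic case). Where the triangle inequalities hold, the Hessian is negative semidefinite with kernel $\mathbb R(1,1,1)$ in the Euclidean case, and negative definite in the hyperbolic case.

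Restricting this function to the segment from $u$ to $u'$ shows that $\mathcal E_F:=\sum_{i\in F}f_i(\theta_i-\theta_i')\ge0$, with equality only if $F$ has no active edge.

**Proof of Theorem A.** For compatible $B$-Delaunay packings, Corollary 5 gives
$$\sum_if_i(K_i'-K_i)=\mathcal E_B+\sum_{F\notin B}\mathcal E_F\ge0.\tag{13}$$
Suppose that equality holds. Then no face outside $B$ has an active edge, and every active edge of $B$ is flat. If the packings are strictly $B$-Delaunay, there are no flat edges. If $B$ has no exceptional face, Lemma 6 applies. In either situation no edge is active. So $f$ is constant in the Euclidean case and zero in the hyperbolic case.

In (a), any two $B$-Delaunay packings are compatible, so (a) follows.

For (b), let $F\in B$ be exceptional with $D\le0$. If $D<0$, then $Q$ has signature $(+,-,-)$. If $D=0$, then $Q$ has rank at most one and $Q(\kappa)=\Delta>0$, so $Q$ is the square of a linear form. In both cases $\{Q\ge0\}$ is a union of two cones, on each of which $Q(x,y)\ge0$. By Lemmas 1 and 2, the $B$-Delaunay packings therefore fall into at most $2^N$ classes of mutually compatible packings. By the equality case of (13), each class contains at most one strictly $B$-Delaunay packing with a given curvature. ∎

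## 6. Proof of Theorem B

**(a)** Label the triple so that $\gamma_{23}=I_{23}+I_{12}I_{13}<0$. Since $I_{23}>-1$, the numbers $I_{12}$ and $I_{13}$ are not both at least $1$. Exchanging the labels $2$ and $3$ if necessary, assume $|I_{12}|<1$.

Fix $r_1,r_2$ and let $r_3=x$ vary. Let $C(x)$ be the expression (4) for $\cos\theta_3$. For $j=1,2$ we have
$$\eta_j=I_{j3}+\kappa_jx\quad\text{(Euclidean)},\qquad \eta_j=I_{j3}\cosh x+\kappa_j\sinh x\quad\text{(hyperbolic)}.$$
The function $C$ is smooth on $[0,\infty)$. For $x>0$, the triangle inequalities hold exactly when $|C(x)|<1$. From (4),
$$C(0)=-I_{12}\in(-1,1),\qquad C'(0)=\gamma_{23}\kappa_1+\gamma_{13}\kappa_2,\qquad\lim_{x\to\infty}C(x)=1 .$$
Take $\kappa_2=2$, and take $\kappa_1>1$ so large that $C'(0)<0$ and $I_{13}/\kappa_1\ne I_{23}/\kappa_2$. The last condition can be met because $\gamma_{23}<0$ excludes $I_{13}=I_{23}=0$. By the intermediate value theorem, there are $0<x<x'$ with $C(x)=C(x')\in(-1,1)$.

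We thus have two nondegenerate triangles with the same $l_{12}$ and the same $\theta_3$. The equality $l_{j3}(x)=l_{j3}(x')$ holds only if $-I_{j3}/\kappa_j$ equals $(x+x')/2$ in the Euclidean case, or $\tanh((x+x')/2)$ in the hyperbolic case. So it fails for at least one $j\in\{1,2\}$.

Triangulate the boundary of a cube by coning each square from its centre. Colour the cube vertices alternately $1$ and $2$, and colour the centres $3$. Take a barycentric subdivision of a triangulation of the given surface, with its standard $3$-colouring. Form the connected sum along a triangle in the top square of the cube, matching colours. Give each edge with colours $a,b$ the inversive distance $I_{ab}$.

Give the vertices of colours $1$ and $2$ the radii $r_1$ and $r_2$. Give the centres of the four side squares, in cyclic order, the radii $x,x',x,x'$ in the first packing and $x',x,x',x$ in the second. Give all other vertices of colour $3$ the radius $x$.

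The angles at vertices of colour $3$ are the same in both packings. Each cube vertex lies on two adjacent side squares. In both packings, one of these has central radius $x$ and the other has central radius $x'$. So the angle sums at the cube vertices agree as well, and the two packings have equal curvature. The edges with colours $1,2$ keep their length, while some other edge changes its length. So the edge lengths are not proportional.

**(b)** Take a flat torus, or a closed hyperbolic surface, triangulated by congruent equilateral triangles. Let every radius equal the circumradius of these triangles. The radical centre of each face is then its centre.

Choose a face $123$ with centre $p$, and a ray from $p$ that does not point at any of its vertices. Insert a new vertex $0$ on this ray at a small distance $x>0$ from $p$. Join it to $1,2,3$, and give it the radius $x$. By the cosine law,
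$$I_{0j}=-\cos\angle(0,p,j)>-1,$$
which does not depend on $x$.

All curvatures are zero. The circles $0,1,2,3$ pass through $p$, so all three new faces have radical centre $p$. Hence $w_e=0$ on the new edges and $w_e>0$ on the old ones, and the packing is weighted Delaunay. As $x$ varies in a small interval, the old edge lengths stay fixed and some $l_{0j}$ varies strictly monotonically. ∎

## 7. Proof of Theorem C

We use the classical bifurcation theorem for gradients [MW, Chapter 8; FPR].

> Let $\mathcal F_\theta$, $\theta\in[a,b]$, be a smooth family of functions near $0\in\mathbb R^n$, each with a critical point at $0$. Suppose that the Hessians at $0$ for $\theta=a$ and $\theta=b$ are nondegenerate and have different Morse indices. Then every neighbourhood of $0$ contains a nonzero critical point of some $\mathcal F_\theta$.

**Step 1: both curvatures are gradients.** Let $l_i$ be the side of a triangle opposite the angle $\theta_i$. For hyperbolic triangles, the form
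$$\sum_i\Big(\int_{\pi/2}^{\theta_i}\sin^ht\,dt\Big)\sinh^{-h-1}(l_i)\,dl_i$$
is closed by [L3, Theorem 4.1(3)].

For spherical triangles put $\beta_i=(\theta_j+\theta_k-\theta_i)/2\in(-\pi/2,\pi/2)$. Following [L1], consider
$$\omega=\sum_i\Big(\int_0^{\beta_i}\cos^ht\,dt\Big)\cot^{h+1}(l_i/2)\,dl_i .$$
We check that $\omega$ is closed. With $\Sigma=\beta_1+\beta_2+\beta_3$, the half-side formulas read
$$\tan^2\frac{l_i}2=\frac{-\cos\Sigma\,\cos\beta_i}{\cos\beta_j\cos\beta_k},\qquad\sin^2\frac{l_i}2=\frac{-\cos\Sigma\,\cos\beta_i}{\sin(\beta_i+\beta_j)\sin(\beta_i+\beta_k)}.$$
By the first formula, $\lambda=\cos\beta_i\cot(l_i/2)$ is independent of $i$. Therefore
$$d\omega=\lambda^h\sum_id\beta_i\wedge d\log\sin^2(l_i/2).$$
By the second formula, for $j\ne i$,
$$\frac{\partial\log\sin^2(l_i/2)}{\partial\beta_j}=-\tan\Sigma-\cot(\beta_i+\beta_j).$$
This is symmetric in $i$ and $j$, so $d\omega=0$.

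The space of polyhedral metrics on $T$ is convex in the edge lengths, hence simply connected. Use the coordinates $z_e=\int^{l_e}\sinh^{-h-1}t\,dt$ in the hyperbolic case and $z_e=\int^{l_e}\cot^{h+1}(t/2)\,dt$ in the spherical case. Summing the closed forms over the faces shows that the curvature in question is $\nabla\mathcal F(z)$ for a smooth function $\mathcal F$.

Let $z(\theta)$ be the equilateral metric with all angles equal to $\theta$. Here $\theta\in(0,\pi/3)$ in the hyperbolic case and $\theta\in(\pi/3,\pi)$ in the spherical case. Put
$$\mathcal F_\theta(x)=\mathcal F(z(\theta)+x)-\nabla\mathcal F(z(\theta))\cdot x .$$
A nonzero critical point of $\mathcal F_\theta$ gives a second metric with the same curvature as $z(\theta)$. That metric is not equilateral, because the curvature of $z(\theta)$ is strictly increasing in $\theta$. So it suffices to find a change in the Morse index at $0$.

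**Step 2: the Hessians.** Let $J$ be the $3\times3$ matrix of ones. At an equilateral triangle in either geometry, differentiating the cosine law gives
$$\Big(\frac{\partial\theta_i}{\partial l_j}\Big)=a\big((1+\cos\theta)\,\mathrm{Id}-\cos\theta\,J\big)$$
for some $a>0$. Multiplying by $\frac12J-\mathrm{Id}$ gives
$$\Big(\frac{\partial\beta_i}{\partial l_j}\Big)=a\big(\tfrac12J-(1+\cos\theta)\,\mathrm{Id}\big).$$
Let $P$ be the face–edge incidence matrix. Summing over the faces, the Hessian of $\mathcal F_\theta$ at $0$ is a positive multiple of
$$\Big(2+\frac2{\cos\theta}\Big)\mathrm{Id}-P^{\mathsf T}P\quad\text{(hyperbolic)},\qquad P^{\mathsf T}P-4(1+\cos\theta)\,\mathrm{Id}\quad\text{(spherical)}.$$
The number $2+2/\cos\theta$ runs monotonically through $(4,6)$, and $4(1+\cos\theta)$ runs monotonically through $(0,6)$.

The matrices $P^{\mathsf T}P$ and $PP^{\mathsf T}$ have the same nonzero eigenvalues, and $PP^{\mathsf T}-3\,\mathrm{Id}$ is the adjacency matrix of the dual graph $\Gamma$. So the Morse index changes provided that $\Gamma$ has an eigenvalue in $(1,3)$ in the hyperbolic case, or in $(-3,3)$ in the spherical case.

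**Step 3: the spectrum of $\Gamma$.** The graph $\Gamma$ is simple, connected and cubic, with at least four vertices. Its eigenvalues lie in $[-3,3]$, and each of $\pm3$ has multiplicity at most one. So it has an eigenvalue in $(-3,3)$. This settles the spherical case.

Now suppose that $\Gamma$ has at least $14$ vertices. Choose a connected set $X$ of three vertices. Let $Y$ be the set of its outside neighbours, and let $Z$ be the set of all remaining vertices. Then $|Y|\le5$ and $|Z|\ge6$, and at most $10$ edges join $Y$ to $Z$.

If every vertex of $Z$ had at most one neighbour in $Z$, at least $12$ edges would join $Z$ to $Y$. So $Z$ contains a connected set $X'$ of three vertices. The graph induced on $X\cup X'$ has two components, each with largest eigenvalue at least $\sqrt2$. By Cauchy interlacing, the second largest eigenvalue of $\Gamma$ is at least $\sqrt2$. It is less than $3$ because $\Gamma$ is connected. This settles the hyperbolic case. ∎

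For $h=-2$, Theorem C shows that the cotangent weights do not in general determine a hyperbolic polyhedral metric, in contrast to the Euclidean and spherical cases [L3, Corollary 1.3].
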